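\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theoremi}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\M}{\mathsf{M}}
\newcommand{\LL}{\mathsf{L}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\dist}{dist}

\title{Isoperimetric inequalities in Gaussian multiplicative chaos}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that, among the sets of a given area, the ball maximises the expectation of every convex function of the Liouville mass, for every subcritical $\gamma$. We deduce the sharp, conformally invariant $L^p$ inequality for all the real moments of the chaos on the sphere and on the circle, with its optimisers. We also prove a Faber--Krahn inequality for the quantum area of a planar domain, and an isoperimetric inequality for the Liouville area enclosed by a curve.
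\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

In \cite{Sau}, Sauzedde defined the area that a planar curve encloses, relative to a Gaussian multiplicative chaos $\M$, by integrating the winding function of the curve against $\M$. This requires bounds on $\M(A)$ for sets $A$, such as the level sets of the winding function, of which little is known besides their Lebesgue measure. Two such bounds are proved there. Lemma 2.2 applies to all sets, but only to the second moment, which forces $\gamma<\sqrt2$. Lemma 10.3 applies to all the finite moments of order at least $1$, but only to rectangles. The extension to general sets is conjectured in Remark 10.4.

In the present paper, we solve the extremal problem behind this question. The worst set is the ball, with no loss in the constant, for all convex functionals at once and in the whole subcritical range. The same is true when the domain of the field varies. These results lead to a sharp theory of integration against $\M$.

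\medskip

We consider three models. Each is given by a space $\Sigma$ of dimension $d$, with its geodesic distance, an invariant measure $\lambda$, and a covariance kernel $K$.
\begin{itemize}
\item[(S)] $\Sigma=\Sph^d\subset\R^{d+1}$ with $d\in\{1,2\}$, and $\lambda$ is the uniform probability measure. The kernel is $K(x,y)=\log\frac1{|x-y|}+c_d$, where $c_d$ is such that $\int K(x,y)\dd\lambda(y)=0$.
\item[(H)] $\Sigma$ is the unit disc with its hyperbolic metric and area, and $K(x,y)=\log\frac{|1-x\bar y|}{|x-y|}$.
\item[(E)] $\Sigma=\R^2$, $\lambda$ is the Lebesgue measure, and $K(x,y)=\log_+\frac1{|x-y|}$.
\end{itemize}
For $0<\gamma<\sqrt{2d}$ and a centred Gaussian field $X$ with covariance $K$, we denote by $\M$ the chaos, formally given by
\[
\M(f)=\int_\Sigma f(x)\exp\big(\gamma X_x-\tfrac{\gamma^2}{2}\E[X_x^2]\big)\dd\lambda(x).
\]
Let $\mathcal L$ be the set of non-negative integrable functions on $\Sigma$. In the case (E), we also ask that they vanish outside the closed ball $B_0$ with centre $0$ and radius $\frac14$, so that the truncation of the logarithm plays no role. We fix an origin $o\in\Sigma$, with $o=0$ in the case (E). The rearrangement $f^*$ of $f\in\mathcal L$ is the non-increasing function of $\dist(o,\cdot)$ which has the same distribution as $f$.

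For two integrable random variables, we write $U\preceq V$ if $\E[F(U)]\le\E[F(V)]$ for every convex function $F$. By monotone convergence, it is enough to test the convex Lipschitz functions on $\R$.

\begin{theoremi}\label{th:1}
In the three models, for all $\gamma<\sqrt{2d}$ and all $f\in\mathcal L$,
\[
\M(f)\preceq\M(f^*).
\]
The two variables have the same law if and only if $f=f^*\circ\iota$ almost everywhere, for some isometry $\iota$ of $\Sigma$.
\end{theoremi}

Thus, among the sets of a given measure, the ball has the largest moments of order $q>1$, the largest negative moments, and the largest Laplace transform.

On the sphere, Theorem \ref{th:1} can be combined with conformal invariance. For a non-negative variable $Z$, set $\|Z\|_q=\E[Z^q]^{1/q}$ if $q\neq0$, and $\|Z\|_0=\exp\E[\log Z]$. To each real number $q<2d/\gamma^2$ we associate the exponent $p>0$ defined by
\begin{equation}\label{eq:p}
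\frac1p=1+\frac{\gamma^2}{2d}(1-q).
\end{equation}
For a function $f\ge 0$, we write $\|f\|_p=(\int f^p\dd\lambda)^{1/p}$, also when $p<1$.

\begin{theoremi}\label{th:2}
In the model {\rm(S)}, for all $\gamma<\sqrt{2d}$ and all $f\in\mathcal L$,
\begin{align*}
\|\M(f)\|_q&\le\|\M(1)\|_q\,\|f\|_p&&\text{if }1<q<2d/\gamma^2,\\
\|\M(f)\|_q&\ge\|\M(1)\|_q\,\|f\|_p&&\text{if }-\infty<q<1.
\end{align*}
When $0<\|f\|_p<\infty$, equality holds if and only if $f(x)=c\,(1-v\cdot x)^{-d/p}$ almost everywhere, for some $c>0$ and some $v\in\R^{d+1}$ with $|v|<1$.
\end{theoremi}

On the circle, the constant is explicit. By the Fyodorov--Bouchaud formula, proved by Remy \cite{Remy}, $\|\M(1)\|_q=\Gamma(1-\frac{q\gamma^2}{2})^{1/q}/\Gamma(1-\frac{\gamma^2}2)$ for $q\ne0$.

When $q\geq2$ is an integer, $\E[\M(f)^q]$ is a $q$-fold integral, and these statements are classical. The moment inequality in Theorem \ref{th:1} is then of Brascamp--Lieb--Luttinger type \cite{BLL}. Theorem \ref{th:2} is Lieb's sharp Hardy--Littlewood--Sobolev inequality for $q=2$ \cite{Lieb}, and Beckner's multilinear inequality for $q\ge3$ \cite{Beckner}. These moments are all infinite as soon as $\gamma^2\ge d$. For the other values of $q$ there is no such integral formula, and we know of no earlier sharp result. Non-sharp bounds on the negative moments, for general reference measures, can be found in \cite{GHSS}.

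\medskip

We then let the field vary. For an open set $D\subset\R^2$ of finite area, let $G_D$ be the Dirichlet Green function, normalised so that
\[
G_D(x,y)=\log\frac1{|x-y|}+\log R_D(x)+o(1)\quad\text{as }y\to x.
\]
This defines $R_D$, which is the conformal radius when $D$ is simply connected. Let $\M_D$ be the chaos with kernel $G_D$, relative to the Lebesgue measure. The variable
\[
\LL_D=\M_D\big(R_D^{\gamma^2/2}\big)
\]
is the quantum area of $D$ in the sense of \cite{DS}. It is the limit of $\int\varepsilon^{\gamma^2/2}e^{\gamma X_\varepsilon}$, where $X_\varepsilon$ is the circle average of the Dirichlet free field. We write $U\preceq_+V$ if $\E[F(U)]\le\E[F(V)]$ for every convex \emph{non-decreasing} $F$.

\begin{theoremi}\label{th:3}
Let $\gamma<2$, let $D\subset\R^2$ be any open set of finite area, and let $D^*$ be a disc of the same area. Then $\LL_D\preceq_+\LL_{D^*}$.
\end{theoremi}

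Finally, we return to the framework of \cite{Sau}. In the two following results, $\gamma<2$, and $\M$ is a chaos on $\R^2$ with kernel $\log_+\frac1{|x-y|}+g(x,y)$, where $g$ is bounded and continuous. We take $1\le q<4/\gamma^2$, and $p$ is given by \eqref{eq:p} with $d=2$. Thus $2q/p$ is the structure exponent $\xi(q)=(2+\frac{\gamma^2}2)q-\frac{\gamma^2}2q^2$.

\begin{theoremi}\label{th:4}
There exists $C$ such that $\|\M(f)\|_q\le C(\|f\|_p+\|f\|_1)$ for all measurable $f\ge0$. In particular, for every measurable set $A\subset\R^2$,
\[
\E[\M(A)^q]\le C'\big(|A|^{\xi(q)/2}+|A|^q\big).
\]
\end{theoremi}

This is the extension to general sets asked for in \cite{Sau}. For a curve $Y$, closed by a line segment if needed, let $\theta_Y$ be its winding function and $\mathbb A^Y=\int\theta_Y\dd\M$. We write $\mathbb A^Y_{s,t}$ for the same quantity computed with $Y_{|[s,t]}$, and $\|\mathbb A^Y\|_q$ for the $L^q$ norm.

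\begin{theoremi}\label{th:5}
1. Let $\alpha\in(\frac12,1]$. If $p<2\alpha$, then $\|\mathbb A^Y_{s,t}\|_q\le C(t-s)^{2\alpha/p}$ for all $s<t$ and all $Y:[0,1]\to\R^2$ in a given bounded subset of $\mathcal C^\alpha$. If $p>2\alpha$, then $\|\mathbb A^Y\|_q$ is not bounded on the unit ball of $\mathcal C^\alpha$.

2. Assume $g=0$, and let $0<L\le1$. If $q\le1+2/\gamma^2$, the circle maximises $\|\mathbb A^Y\|_q$ among the closed curves of length $L$. If $q>1+2/\gamma^2$, the supremum over these curves is infinite.
\end{theoremi}

Theorem \ref{th:1} is proved in Sections \ref{sec:1} to \ref{sec:4}, and Theorem \ref{th:2} in Section \ref{sec:5}. Section \ref{sec:6}, which proves Theorem \ref{th:3}, can be read after Section \ref{sec:2} and Lemma \ref{le:BT}. The last two theorems are proved in Section \ref{sec:7}.

\section{Strategy of the proof of Theorem 1}\label{sec:1}

The usual way to compare two chaoses is Kahane's convexity inequality. To apply it to $\M(A)$ and to the mass of a ball, one needs an area-preserving contraction from $A$ to the ball. Such a map rarely exists. The folding of rectangles in \cite{Sau} provides a substitute, at the cost of a constant. We proceed instead by reflections.

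Let $\sigma$ be a reflection of $\Sigma$, and let $H$ be one of the two open half-spaces that it exchanges. The \emph{polarization} of $f$ is the function
\[
f^H=\max(f,f\circ\sigma)\ \text{ on }H,\qquad f^H=\min(f,f\circ\sigma)\ \text{ outside }H.
\]
The polarization of a set is defined through its indicator function. Since $f^*$ can be approached by repeated polarizations, the problem is to show that $\M(f)\preceq\M(f^H)$.

In the cases (S) and (H), we set $H_0=H$. In the case (E), we assume for the moment that $0\in\bar H$ and that $\partial H$ meets $B_0$, and we set $H_0=H\cap B_0$. For $b\in L^1(H_0)$, extended by zero, define
\[
\mathsf A(b)=\M(b)+\M(b\circ\sigma),\qquad\mathsf S(b)=\M(b)-\M(b\circ\sigma).
\]
The measure $\mathsf A$ is the chaos folded along the mirror. We denote by $\F$ the $\sigma$-algebra that it generates. For $f\in\mathcal L$, let $a=\frac12(f+f\circ\sigma)\one_H$ and $b=\frac12(f-f\circ\sigma)\one_H$. These functions vanish outside $H_0$, and
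\begin{equation}\label{eq:fold}
\M(f)=\mathsf A(a)+\mathsf S(b),\qquad\M(f^H)=\mathsf A(a)+\mathsf S(|b|).
\end{equation}
Everything thus rests on the following statement.

\begin{proposition}\label{pr:key}
Let $b,b'\in L^1(H_0)$ be such that $|b|\le b'$. Then, almost surely, the conditional laws of $\mathsf S(b)$ and $\mathsf S(b')$ given $\F$ satisfy $\mathsf S(b)\preceq\mathsf S(b')$.
\end{proposition}

Here is the idea. Split $X$ into its even and odd parts $X^+$ and $X^-$, which are independent. Formally, $\mathsf A$ has density $2e^{\gamma X^+}\cosh(\gamma X^-)$ and $\mathsf S$ has density $2e^{\gamma X^+}\sinh(\gamma X^-)$. The first one does not see the sign of $X^-$. Now $X^-$ is a Dirichlet free field in $H$, so that its sign, given its modulus, is constant on some random clusters and independent from one cluster to another. Conditionally, $\mathsf S(b)$ is then a sum of independent symmetric signs, and replacing $b$ with $b'$ increases the modulus of each coefficient. We will make this rigorous by discretising $X^-$ only.

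The splitting into even and odd parts goes back to the correlation inequalities of Schrader \cite{Schrader} and of Messager and Miracle-Sol\'e \cite{MMS}. Reflection clusters are used for random surfaces in \cite{CAP}. The description of the signs of the free field is due to Lupu \cite{Lupu}, and to Lupu and Werner \cite{LW} in the form that we use.

\section{Three lemmas about signs and Gaussian fields}\label{sec:2}

We use the following standard facts \cite{Kahane,RV,Shamov}. The law of a subcritical chaos is determined by its kernel and by its mean, which for us is always $\lambda$. Shifting the field by a Cameron--Martin function $h$ multiplies the chaos by $e^{\gamma h}$. For $g,h\geq0$,
\begin{equation}\label{eq:two}
\E[\M(g)\M(h)]=\iint g(x)h(y)e^{\gamma^2K(x,y)}\dd\lambda(x)\dd\lambda(y).
\end{equation}
In the three models, the mass of a ball has finite moments of all orders $q<2d/\gamma^2$, including negative ones. Kahane's inequality states that if two kernels satisfy $K'\le K''$, then $\M'(f)\preceq\M''(f)$ for $f\geq0$. Adding a positive constant to a kernel multiplies the chaos by an independent lognormal variable. Hence $K'\le K''+C$ implies $\|\M'(f)\|_q\le C'\|\M''(f)\|_q$ for $q\ge1$.

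\begin{lemma}\label{le:stab}
Let $T=T_1\cup T_2$ be a union of two compact subsets of $\Sigma$. For $n\le\infty$, let $\M_n$ be a chaos on $T$ with kernel $K_n$ and mean $\lambda$. Assume that $K_n\to K_\infty$ in $L^2(T\times T)$, and that $K_n\le C+\log_+(1/\dist)$ on $T_1^2$ and on $T_2^2$, with $C$ independent of $n$. Then the $\M_n$ can be realised on one probability space in such a way that $\M_n(f)\to\M_\infty(f)$ in $L^1(\PP)$ for all $f\in L^1(T)$.
\end{lemma}
\begin{proof}
Shamov's approximation theorem \cite[Theorems 3 and 25]{Shamov} gives this convergence under three conditions: the fields are the images of one white noise by strongly convergent operators, the kernels converge in measure, and the total masses are uniformly integrable.

Take a white noise $W$ on $L^2(T)$, and the fields $K_n^{1/2}W$. The operators $K_n$ converge in norm, hence so do their square roots. On each $T_j^2$ we have $K_n\le K+C'$. By Kahane's inequality, $\M_n(T_j)$ is therefore bounded in $L^r$ for some $r>1$.
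\end{proof}

Throughout the paper, the letter $\epsilon$ denotes independent uniform signs.

\begin{lemma}\label{le:contr}
If $|\beta_k|\le\beta_k'$ for all $k\le m$, then $\sum_k\epsilon_k\beta_k\preceq\sum_k\epsilon_k\beta'_k$.
\end{lemma}
\begin{proof}
For $F$ convex, $t\mapsto F(u+t)+F(u-t)$ is even and convex, hence non-decreasing in $|t|$. We change the coefficients one at a time.
\end{proof}

Consider now a finite graph with vertex set $I$, in which multiple edges are allowed but loops are not. Each edge $\ell$ carries a weight $J_\ell>0$ and a sign $\tau_\ell\in\{\pm1\}$. Under $\PP_\tau$, let $\zeta\in\R^I$ be the Gaussian vector with density proportional to
\begin{equation}\label{eq:dens}
\exp\Big(-\frac12\sum_{i}m_i\zeta_i^2+\sum_{\ell=ij}\tau_\ell J_\ell\zeta_i\zeta_j\Big).
\end{equation}
We write $\PP_+$ when all the signs are $+1$, and we assume that \eqref{eq:dens} is integrable in this case. Let $r_i=|\zeta_i|$, and let $s_i$ be the sign of $\zeta_i$. Given $\zeta$, we open each edge $\ell=ij$ such that $s_is_j=\tau_\ell$ with probability $1-e^{-2J_\ell r_ir_j}$, independently, and we close all the others. Let $\omega$ be the set of open edges, and let $C(i)$ be the cluster of $i$. We say that $\omega$ is \emph{balanced} if the product of the $\tau_\ell$ along each of its cycles is $1$.

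\begin{lemma}\label{le:ES}
\begin{enumerate}
\item Under $\PP_\tau$, given $(r,\omega)$, the signs are distributed as $(\eta_i\epsilon_{C(i)})_{i\in I}$, where $\eta\in\{\pm1\}^I$ is a function of $\omega$. Under $\PP_+$, one can take $\eta=1$.
\item The law of $(r,\omega)$ under $\PP_\tau$ is its law under $\PP_+$, conditioned on $\omega$ being balanced for $\tau$.
\item Under $\PP_+$, non-decreasing functions of $(r,\omega)$ are positively correlated.
\end{enumerate}
\end{lemma}

The first point is the Edwards--Sokal coupling \cite{ES}, the second one is proved in \cite{LupuTwist}, and the third one is an absolute-value FKG inequality, as in \cite{LO}. We include the short proof.

\begin{proof}
The joint density of $(r,s,\omega)$ is proportional to
\[
e^{-\frac12\sum_im_ir_i^2}\prod_{\ell=ij}e^{-J_\ell r_ir_j}\prod_{\ell=ij\in\omega}\big(e^{2J_\ell r_ir_j}-1\big)\one_{s_is_j=\tau_\ell}.
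\]
It depends on $s$ and $\tau$ only through the indicator functions. The constraints on $s$ have no solution if $\omega$ is not balanced. If it is, they determine $s$ up to one sign per cluster. This proves (1) and (2).

Under $\PP_+$, the density of $r$ is proportional to $e^{-\frac12\sum m_ir_i^2}\mathcal Z(r)$, where $\mathcal Z(r)$ is the partition function of the Ising model with couplings $J_\ell r_ir_j$. We have $\partial_i\log\mathcal Z=\sum_{\ell=ik}J_\ell r_k\langle s_is_k\rangle$, which is non-decreasing in $r$ by Griffiths' inequalities. The density is thus log-supermodular, and $r$ satisfies the FKG inequality \cite{Preston}. Given $r$, the set $\omega$ is an FK-Ising configuration. It satisfies the FKG inequality and is stochastically non-decreasing in $r$ \cite[Chapter 3]{Grimmett}. For non-decreasing $\Psi_1$ and $\Psi_2$, we get
\[
\E_+[\Psi_1\Psi_2]\ge\E_+\big[\E_+[\Psi_1|r]\,\E_+[\Psi_2|r]\big]\ge\E_+[\Psi_1]\,\E_+[\Psi_2].\qedhere
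\]
\end{proof}

\section{Folding the chaos along a mirror}\label{sec:3}

We denote by $\mathfrak a$ the potential kernel of the simple random walk on $\Z^2\subset\mathbb C$, multiplied by $\pi/2$. It satisfies $\mathfrak a(0)=0$ and $\mathfrak a(u)=\log|u|+c_0+o(1)$ at infinity \cite[Section 4.4]{LL}.

\begin{proof}[Proof of Proposition \ref{pr:key}]
The order $\preceq$ can be tested on countably many convex Lipschitz functions. It is therefore enough to prove, for each such function $F$, that
\begin{equation}\label{eq:goal}
\E[\chi\,F(\mathsf S(b))]\le\E[\chi\,F(\mathsf S(b'))],
\end{equation}
where $\chi$ is a bounded, continuous and non-negative function of finitely many variables $\mathsf A(g_1),\dots,\mathsf A(g_m)$. Since $\E|\M(h)|\le\|h\|_1$, we can assume that $b$, $b'$ and the $g_k$ vanish outside a compact set $T\subset H_0$.

\emph{The odd part.} Set $K^\pm(x,y)=\frac12(K(x,y)\pm K(x,\sigma y))$. These are the covariances of $\frac12(X\pm X\circ\sigma)$. We claim that for $x,y\in T$,
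\begin{equation}\label{eq:odd}
2K^-(x,y)=\log\frac{|\psi(x)-\overline{\psi(y)}|}{|\psi(x)-\psi(y)|},
\end{equation}
where $\psi$ is a conformal map from $H$ onto the upper half-plane. In dimension $2$, this says that $2K^-$ is the Green function of $H$. That is true by the method of images: as a function of $x$, it is harmonic except for a logarithmic pole at $y$, and it vanishes on the boundary. In the case (E), we use here that $B_0\cup\sigma B_0$ has diameter at most $1$, so that $\log_+$ can be replaced with $\log$. For $d=1$, we view $\Sph^1$ as the equator of $\Sph^2$, we extend $\sigma$ to a reflection of $\Sph^2$, and we take for $\psi$ the map associated with the hemisphere that contains $H$. In all cases, $\psi$ is bi-Lipschitz on $T$.

\emph{Discretisation.} For $x\in T$, let $[x]$ be a point of $\Z^2$ nearest to $n\psi(x)$. For $n$ large, these points form a finite subset $I$ of the upper half-plane. The function
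\[
G(u,v)=\mathfrak a(u-\bar v)-\mathfrak a(u-v)
\]
is $\pi/2$ times the Green function of the walk killed on the real axis. Its restriction to $I$ is the symmetric matrix $\frac\pi2(\mathrm{Id}-P)^{-1}$, where $P$ is the transition matrix of the killed walk observed at its successive visits to $I$. The inverse matrix thus has non-positive off-diagonal entries. Hence, the centred Gaussian vector $\zeta\in\R^I$ with covariance $\frac12G$ has a density of the form \eqref{eq:dens}, with all the signs equal to $+1$.

By the asymptotics of $\mathfrak a$ and by \eqref{eq:odd}, $\frac12G([x],[y])\to K^-(x,y)$ for $x\ne y$. Besides, we have $\mathfrak a([x]-\overline{[y]})\le\log n+C$, and
\[
\mathfrak a([x]-[y])\ge\log(1+|[x]-[y]|)-C\ge\log(n\dist(x,y))-C'.
\]
Therefore $0\le G([x],[y])\le C+\log_+(1/\dist(x,y))$, uniformly in $n$.

Let $X^+$ be a field on $T$ with covariance $K^+$, independent of $\zeta$. We define a field on $T\cup\sigma T$ by
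\[
X^n_x=X^+_x+\zeta_{[x]},\qquad X^n_{\sigma x}=X^+_x-\zeta_{[x]}\qquad(x\in T).
\]
Its covariance converges to $K$ almost everywhere, and in $L^2$ by dominated convergence. Since $T$ is at a positive distance from the mirror, $K^+\le C+\frac12\log_+(1/\dist)$ on $T^2$. Thus Lemma \ref{le:stab} applies to the chaos $\M_n$ of $X^n$, with $T_1=T$ and $T_2=\sigma T$. It only remains to prove \eqref{eq:goal} for the variables $\mathsf A_n$ and $\mathsf S_n$ built from $\M_n$.

\emph{Random signs.} Let $\mathsf N$ be the chaos of $X^+$, and set $\mathsf N_i(h)=e^{-\gamma^2\E[\zeta_i^2]/2}\,\mathsf N(h\one_{[\,\cdot\,]=i})$. Then
\[
\mathsf A_n(h)=2\sum_{i\in I}\cosh(\gamma r_i)\mathsf N_i(h),\qquad
\mathsf S_n(h)=2\sum_{i\in I}s_i\sinh(\gamma r_i)\mathsf N_i(h).
\]
We condition on $(\mathsf N,r,\omega)$. This determines $\mathsf A_n$, hence $\chi$. By Lemma \ref{le:ES} (1), $\mathsf S_n(h)$ is conditionally distributed as $\sum_C\epsilon_C\beta_C(h)$, where the sum runs over the clusters and
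\[
\beta_C(h)=2\sum_{i\in C}\sinh(\gamma r_i)\mathsf N_i(h).
\]
Since $|\beta_C(b)|\le\beta_C(b')$, Lemma \ref{le:contr} gives \eqref{eq:goal}.
\end{proof}

\begin{corollary}\label{co:pol}
Let $f\in\mathcal L$, and let $H$ be a half-space, with $0\in\bar H$ in the case {\rm(E)}. Then $f^H\in\mathcal L$ and $\M(f)\preceq\M(f^H)$. If the two variables have the same law, then $f-f\circ\sigma$ has a constant sign on $H$, in the sense that it is almost everywhere non-negative or almost everywhere non-positive.
\end{corollary}
\begin{proof}
In the case (E), we have $|\sigma x|\ge|x|$ on $H$, so that $f^H$ vanishes outside $B_0$. If $\partial H$ misses $B_0$, then $f\circ\sigma=0$ on $H$ and there is nothing to prove. In all the other cases, \eqref{eq:fold} and Proposition \ref{pr:key} show that $\M(f)\preceq\M(f^H)$, even conditionally on $\F$.

Assume that the laws are equal. For each rational $t$, the variables $\E[(\M(f)-t)_+|\F]$ and $\E[(\M(f^H)-t)_+|\F]$ are ordered and have the same mean, so they are equal. Hence $\mathsf S(b)$ and $\mathsf S(|b|)$ have the same conditional law.

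Each variable $\mathsf S(h)$ is bounded in modulus by $\mathsf A(|h|)$, which is $\F$-measurable. We can thus define the bilinear form $Q(g,h)=\E[\mathsf S(g)\mathsf S(h)|\F]$. For $g,h\ge0$, Proposition \ref{pr:key} gives
\[
4Q(g,h)=Q(g+h,g+h)-Q(g-h,g-h)\ge0.
\]
The same identity gives $Q(b_+,b_-)=0$. By bilinearity and positivity, $Q(g,h)=0$ whenever $0\le g\le b_+$ and $0\le h\le b_-$.

Suppose that neither $b_+$ nor $b_-$ is negligible. By inner regularity, we can choose such $g$ and $h$ bounded, not negligible, and vanishing outside two disjoint compact subsets of $H_0$. By \eqref{eq:two}, $\mathsf A(g)\mathsf A(h)$ is integrable, and
\[
0=\E[\mathsf S(g)\mathsf S(h)]=2\iint g(x)h(y)\big(e^{\gamma^2K(x,y)}-e^{\gamma^2K(x,\sigma y)}\big)\dd\lambda(x)\dd\lambda(y).
\]
The right-hand side is positive by \eqref{eq:odd}, which is a contradiction.
\end{proof}

\section{From polarization to rearrangement}\label{sec:4}

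The arguments of this section are classical. The lemma is due to Baernstein and Taylor \cite{BT}, and the treatment of the equality case is close to that of \cite{BS}. We will use twice the following observation. If a continuous function $g$ satisfies $g\ge g\circ\sigma$ on every half-space $H$ that contains a point $z$, then it is a non-increasing function of $\dist(z,\cdot)$. Indeed, if $\dist(z,x)<\dist(z,y)$, the half-space of the points closer to $x$ than to $y$ contains $z$, so that $g(x)\ge g(y)$.

\begin{lemma}\label{le:BT}
Let $f\ge0$ be a Lipschitz function with compact support. Then $f^*$ is a uniform limit of functions obtained from $f$ by finitely many polarizations, with respect to half-spaces that contain $o$.
\end{lemma}
\begin{proof}
Such polarizations preserve the distribution and do not increase the Lipschitz constant. They preserve the property of vanishing outside a given ball centred at $o$, and they are continuous for the uniform norm. The closure $\mathcal S$ of the set of iterated polarizations of $f$ is therefore compact, stable under these polarizations, and made of functions with the same distribution as $f$. Let $g$ minimise $\int g\dist(o,\cdot)\dd\lambda$ on $\mathcal S$. For $H\ni o$,
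\[
0\ge\int(g-g^H)\dist(o,\cdot)\dd\lambda=\int_H\big(g(\sigma x)-g(x)\big)_+\big(\dist(o,\sigma x)-\dist(o,x)\big)\dd\lambda(x).
\]
The second factor is positive, so $g\ge g\circ\sigma$ on $H$. By the observation above, $g=f^*$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:1}]
For $F$ convex and Lipschitz, the map $f\mapsto\E[F(\M(f))]$ is continuous on $L^1$. By Corollary \ref{co:pol} and Lemma \ref{le:BT}, the inequality holds when $f\in\mathcal L$ is Lipschitz with compact support. Such functions are dense in $\mathcal L$, and $f\mapsto f^*$ is a contraction for the $L^1$ norm \cite{Baernstein}. The inequality thus holds on $\mathcal L$.

The law of $\M$ is invariant under isometries, which gives one half of the last statement. Conversely, assume that $f\neq0$ and that $\M(f)$ and $\M(f^*)$ have the same law. Since $\M(f)\preceq\M(f^H)\preceq\M(f^*)$, Corollary \ref{co:pol} shows that $f-f\circ\sigma$ has a constant sign on each half-space. In the case (E), we use that this property is the same for $H$ and for $\sigma H$.

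For a bounded non-increasing function $k\geq0$, set $f_k(x)=\int k(\dist(x,y))f(y)\dd\lambda(y)$. For $x\in H$,
\begin{equation}\label{eq:conv}
f_k(x)-f_k(\sigma x)=\int_H\big[k(\dist(x,y))-k(\dist(\sigma x,y))\big]\big(f(y)-f(\sigma y)\big)\dd\lambda(y),
\end{equation}
and the bracket is non-negative. Take first $k(t)=e^{-t}$, for which the bracket is positive. Then $f_k$ is continuous and vanishes at infinity, so it attains its maximum at some point $z$. By \eqref{eq:conv} at $x=z$, we have $f\ge f\circ\sigma$ almost everywhere on each $H\ni z$.

Take now $k=\one_{[0,\varepsilon]}$. By \eqref{eq:conv} and the observation above, the average of $f$ over the balls of radius $\varepsilon$ is a non-increasing function of $\dist(z,\cdot)$. These averages converge to $f$ in $L^1$, so the same is true of $f$, up to a negligible set.
\end{proof}

\section{The sharp constant on the sphere}\label{sec:5}

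In this section we work in the model (S), and we fix $q<2d/\gamma^2$ with $q\neq1$. We let $J_\phi$ be the Jacobian of a M\"obius transformation $\phi$ of $\Sph^d$, which may reverse the orientation.

\begin{lemma}\label{le:conf}
For $f\in\mathcal L$, the function $f_\phi=(f\circ\phi)J_\phi^{1/p}$ satisfies $\|f_\phi\|_p=\|f\|_p$ and $\|\M(f_\phi)\|_q=\|\M(f)\|_q$.
\end{lemma}
\begin{proof}
The first equality is a change of variables. Set $u=\frac1{2d}\log J_\phi$, so that
\[
K(\phi x,\phi y)=K(x,y)-u(x)-u(y).
\]
Let $N=\int XJ_\phi\dd\lambda$ and $\bar u=\int uJ_\phi\dd\lambda$. As $K$ has zero mean, this identity gives $\E[X_xN]=u(x)+\bar u$, and then $\E[N^2]=2\bar u$. It follows that $X-N$ has the same covariance as $X\circ\phi$. The chaos of $X-N$ is $e^{-\gamma N+\gamma^2u}\M$, so that
\[
\M(f)\overset{\text{law}}=e^{-\gamma N}\,\M\big((f\circ\phi)J_\phi\,e^{\gamma^2u}\big).
\]
For $q=0$, we take the expectation of the logarithm. For $q\ne0$, we take the $q$-th moment and apply Girsanov's theorem to $e^{-q\gamma N}$. This produces a factor $e^{q^2\gamma^2\bar u}$, and multiplies $\M$ by $e^{-q\gamma^2(u+\bar u)}$. The terms in $\bar u$ cancel, and $J_\phi\,e^{(1-q)\gamma^2u}=J_\phi^{1/p}$.
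\end{proof}

We now play rearrangement against conformal invariance. This is the idea of the competing symmetries of Carlen and Loss \cite{CL}. We implement it with inversions in arbitrary circles, which appear in \cite{FL}, and this treats the cases $p>1$ and $p<1$ together.

\begin{proof}[Proof of Theorem \ref{th:2}]
Let $F_q(t)$ be $t^q$ if $q>1$ or $q<0$, be $-t^q$ if $0<q<1$, and be $-\log t$ if $q=0$. This function is strictly convex and monotone. For $g\ge 0$, set $\mathcal I(g)=\E[F_q(\M(g^{1/p}))]$. By homogeneity, the two inequalities amount to $\mathcal I(g)\le\mathcal I(1)$ for the probability densities $g$.

\emph{Choice of a maximiser.} Fix $0<a<1<b$, and let $\mathcal K$ be the set of probability densities $g$ such that $a\le g\le b$. For $g\in\mathcal K$, the variable $\M(g^{1/p})$ lies between two fixed multiples of $\M(1)$. By dominated convergence, $\mathcal I$ is continuous on $\mathcal K$ for the $L^1$ norm. By Helly's theorem, $\mathcal K^*=\{g\in\mathcal K:g=g^*\}$ is compact. By Theorem \ref{th:1}, $\mathcal I(g)\le\mathcal I(g^*)$. Hence $\mathcal I$ attains its maximum over $\mathcal K$ on a non-empty compact subset of $\mathcal K^*$. In this subset, we choose a function $g$ which minimises $\int g^2\dd\lambda$. Let us show that $g=1$.

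\emph{Polarization with respect to a cap.} For $e\in\Sph^d$ and $t\in(0,1)$, let $U=\{x:x\cdot e>-t\}$, and let $\Theta$ be the inversion that exchanges $U$ with the complementary cap. Its Jacobian is
\[
J(x)=\Big(\frac{1-t^2}{1+t^2+2t\,x\cdot e}\Big)^d,
\]
which is less than $1$ on $U$ and at least $1$ outside. Set $h=(g\circ\Theta)J$, and define
\[
\tilde g=\max(g,h)\ \text{ on }U,\qquad\tilde g=\min(g,h)\ \text{ outside }U.
\]
Let $\phi$ be a M\"obius transformation that maps a hemisphere $H$ onto $U$. Then $\Theta=\phi\sigma\phi^{-1}$, and $(\tilde g\circ\phi)J_\phi=((g\circ\phi)J_\phi)^H$. Thus $\tilde g$ is a probability density, and $\mathcal I(\tilde g)\ge\mathcal I(g)$ by Lemma \ref{le:conf} and Corollary \ref{co:pol}.

We have $h\le b$ on $U$ and $h\ge a$ outside, so $\tilde g\in\mathcal K$. Therefore $\tilde g^*$ is also a maximiser, and $\int\tilde g^2\ge\int g^2$. On the other hand, a change of variables gives $\int g^2=\int_U(g^2+h^2/J)$, and similarly for $\tilde g$, whence
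\[
\int g^2\dd\lambda-\int\tilde g^2\dd\lambda=\int_U\Big(\frac1J-1\Big)(h^2-g^2)_+\dd\lambda.
\]
It follows that $g\ge h$ almost everywhere on $U$. As $t\to0$, the function $h$ converges in $L^1$ to $g\circ\sigma_e$, where $\sigma_e$ is the reflection in $e^\perp$. So $g\ge g\circ\sigma_e$ on $\{x\cdot e>0\}$. The same holds for $-e$, hence $g=g\circ\sigma_e$ for all $e$. Reflections generate the orthogonal group, so $g=1$.

This proves the inequalities when $f$ is bounded and bounded away from zero. For a general $f\in\mathcal L$, we apply them to $\min(f,n)+\varepsilon$. We let $\varepsilon\to0$ and then $n\to\infty$, using monotone convergence.

\emph{Equality.} The functions $c(1-v\cdot x)^{-d/p}$ are the multiples of the functions $J_\phi^{1/p}$. They give equality by Lemma \ref{le:conf}. Conversely, let $f$ give equality. By Hersch's lemma \cite{Hersch}, every probability measure without atoms on $\Sph^d$ has a M\"obius image with barycentre $0$. Replacing $f$ with some $f_\phi$, we can thus assume that $\int xf(x)^p\dd\lambda(x)=0$. We must show that $f$ is then constant.

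Let $H=\{x\cdot e>0\}$. Since $\|f^H\|_p=\|f\|_p$, the inequality that we just proved gives
\[
\E[F_q(\M(f^H))]\le\E[F_q(\M(f))]<\infty.
\]
Since $\M(f)\preceq\M(f^H)$, Strassen's theorem \cite{Strassen} provides a coupling in which the first variable is a conditional expectation of the second. As $F_q$ is strictly convex, the two variables are equal in this coupling. By Corollary \ref{co:pol}, $f^p-f^p\circ\sigma_e$ has a constant sign on $H$. But
\[
\int_H(x\cdot e)\,(f^p-f^p\circ\sigma_e)\dd\lambda=\int(x\cdot e)f^p\dd\lambda=0.
\]
Hence $f=f\circ\sigma_e$ for all $e$, and $f$ is constant.
\end{proof}

\section{The case of a varying domain}\label{sec:6}

When the domain is not symmetric, the even and odd parts of the field are no longer independent, and Proposition \ref{pr:key} does not apply. We will see that the folded field is a ferromagnet in which some couplings have the wrong sign. Polarizing the domain corrects these signs.

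Let $\Lambda=(\Z+\frac12)^2$, and let $H$ be the upper half-plane. For a finite set $V\subset\Lambda$, let $\varphi$ be the discrete free field which vanishes outside $V$, with density proportional to $\exp(-\frac1{4\pi}\sum_{x\sim y}(\varphi_x-\varphi_y)^2)$, the sum being over the edges. Its covariance is $\pi/2$ times the Green function of the walk killed outside $V$. We set $Z_V=\sum_{x\in V}e^{\gamma\varphi_x}$.

\begin{proposition}\label{pr:disc}
For every finite $V\subset\Lambda$, we have $Z_V\preceq_+Z_{V^H}$. If $V\subset V'$, then $Z_V\preceq_+Z_{V'}$.
\end{proposition}
\begin{proof}
The field of $V'$ is that of $V$ plus an independent centred field. The second statement thus follows from Jensen's inequality.

For $x\in\Lambda\cap H$, set $\varphi^\pm_x=\frac12(\varphi_x\pm\varphi_{\sigma x})$. Then
\begin{equation}\label{eq:energy}
\sum_{x\sim y}(\varphi_x-\varphi_y)^2=2\sum_{\substack{x\sim y\\x,y\in H}}\big[(\varphi^+_x-\varphi^+_y)^2+(\varphi^-_x-\varphi^-_y)^2\big]+4\sum_{\substack{x\in H\\x\sim\sigma x}}(\varphi_x^-)^2.
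\end{equation}
For $k\in\{1,2\}$, let $V_k$ be the set of $x\in\Lambda\cap H$ such that exactly $k$ of the points $x$ and $\sigma x$ lie in $V$. For $x\in V_1$, we have $\varphi^-_x=\kappa_x\varphi^+_x$, where $\kappa_x=1$ if $x\in V$ and $\kappa_x=-1$ otherwise. The field is thus parametrised linearly by
\[
\zeta=\big((\varphi^+_x)_{x\in V_1\cup V_2},\,(\varphi^-_x)_{x\in V_2}\big).
\]
Let us expand the squares in \eqref{eq:energy}. The diagonal terms do not depend on $\kappa$. Each edge $x\sim y$ within $V_1\cup V_2$ gives two cross terms, $\varphi^+_x\varphi^+_y$ and $\varphi^-_x\varphi^-_y$. The first is a product of two coordinates of $\zeta$, and so is the second, up to a product of signs $\kappa$. Hence $\zeta$ has a density of the form \eqref{eq:dens}, in which only the signs $\tau$ depend on $\kappa$.

The set $V^H$ has the same sets $V_1$ and $V_2$ as $V$, and $\kappa=1$. Therefore $V$ corresponds to $\PP_\tau$, and $V^H$ to $\PP_+$. Moreover, $Z_V$ and $Z_{V^H}$ are given by the same function of $\zeta$, namely
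\[
Z=\sum_{x\in V_2}2\cosh(\gamma\varphi^-_x)e^{\gamma\varphi^+_x}+\sum_{x\in V_1}e^{2\gamma\varphi^+_x}.
\]
Splitting each exponential into its even and odd parts, we can write
\[
Z=\alpha(r)+\sum_is_i\beta_i(r),
\]
where $\alpha$ and the $\beta_i$ are non-negative and non-decreasing functions of $r=|\zeta|$. Here $\beta_i=0$ when $i$ is one of the coordinates $\varphi_x^-$.

Let $F$ be convex, non-decreasing and Lipschitz, and set
\[
\Psi(r,\omega)=\E\Big[F\Big(\alpha(r)+\sum_C\epsilon_C\sum_{i\in C}\beta_i(r)\Big)\Big],
\]
where the expectation is over the signs $\epsilon_C$ attached to the clusters of $\omega$. By Lemma \ref{le:ES} (1) and Lemma \ref{le:contr},
\[
\E_+[F(Z)\,|\,r,\omega]=\Psi(r,\omega),\qquad\E_\tau[F(Z)\,|\,r,\omega]\le\Psi(r,\omega).
\]
The function $\Psi$ is non-decreasing in $r$, by Lemma \ref{le:contr} and the monotonicity of $F$. It is also non-decreasing in $\omega$. Indeed, opening an edge can only merge two clusters, and $\epsilon_1B_1+\epsilon_2B_2\preceq\epsilon_1(B_1+B_2)$ for $B_1,B_2\ge0$, as one sees by conditioning on $\epsilon_1\epsilon_2$.

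The event $\mathcal B$ that $\omega$ is balanced is non-increasing. By Lemma \ref{le:ES} (2) and (3),
\[
\E_\tau[F(Z)]\le\E_+[\Psi\,|\,\mathcal B]\le\E_+[\Psi]=\E_+[F(Z)].\qedhere
\]
\end{proof}

To pass to the continuum, we need two approximation properties. In the rest of this section, $F$ is convex, non-decreasing and Lipschitz.

\begin{lemma}\label{le:dom}
\begin{enumerate}
\item If $D'\subset D$, then $\LL_{D'}\preceq_+\LL_D$. If $D_n\uparrow D$, then $\E[F(\LL_{D_n})]\to\E[F(\LL_D)]$.
\item Let $U$ be a bounded open set with smooth boundary, and $U_\delta=\Lambda\cap\delta^{-1}U$. Then, as $\delta\to0$,
\[
\E\big[F\big(e^{-\gamma^2c_0/2}\delta^{2+\gamma^2/2}Z_{U_\delta}\big)\big]\to\E[F(\LL_U)].
\]
\end{enumerate}
\end{lemma}
\begin{proof}
We have $G_{D'}\le G_D$ and $R_{D'}\le R_D$. The first claim follows from Kahane's inequality on compact subsets of $D'$, and from monotone convergence.

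If $D_n\uparrow D$, then $G_{D_n}\uparrow G_D$ and $R_{D_n}\uparrow R_D$. For a compact set $T\subset D$, Lemma \ref{le:stab} gives
\[
\liminf_n\E[F(\LL_{D_n})]\ge\lim_n\E\big[F\big(\M_{D_n}(R_{D_n}^{\gamma^2/2}\one_T)\big)\big]=\E\big[F\big(\M_D(R_D^{\gamma^2/2}\one_T)\big)\big].
\]
We let $T\uparrow D$ and use the first claim to conclude the proof of (1).

For (2), let $[x]$ be a point of $\Lambda$ nearest to $x/\delta$, and let $G^\delta(x,y)=\E[\varphi_{[x]}\varphi_{[y]}]$, where $\varphi$ is the field of $U_\delta$. For $[x]\in U_\delta$, we have $G^\delta(x,y)=\E[\mathfrak a(S-[y])]-\mathfrak a([x]-[y])$, where $S$ is the exit point from $U_\delta$ of the walk started at $[x]$. The asymptotics of $\mathfrak a$ and Donsker's theorem give the following classical facts (see \cite[Lecture 1]{Biskup}). For $x\ne y$ in $U$,
\[
G^\delta(x,y)\to G_U(x,y),\qquad G^\delta(x,x)-\log\tfrac1\delta\to\log R_U(x)+c_0,
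\]
and, uniformly, $0\le G^\delta(x,y)\le C+\log_+\big(1/\max(|x-y|,\delta)\big)$.

Let $\M^\delta$ be the chaos of the field $\varphi_{[\,\cdot\,]}$, on a fixed large square. The variable in the statement is $\M^\delta(f_\delta)$, where
\[
f_\delta(x)=\exp\Big(\frac{\gamma^2}2\big(G^\delta(x,x)-\log\tfrac1\delta-c_0\big)\Big)\one_{[x]\in U_\delta}.
\]
These functions are uniformly bounded and converge almost everywhere to $R_U^{\gamma^2/2}\one_U$. We conclude with Lemma \ref{le:stab}, the kernel $G_U$ being extended by zero.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:3}]
By Lemma \ref{le:dom} (1), we can assume that $D$ is bounded. Let $H$ be any half-plane. The set $D^H=(D\cap\sigma D)\cup((D\cup\sigma D)\cap H)$ is open. Let us show that
\begin{equation}\label{eq:DH}
\LL_D\preceq_+\LL_{D^H}.
\end{equation}
By invariance under isometries, we can take for $H$ the upper half-plane. Let $U$ be a smooth open set with $\bar U\subset D$. Then $U^H$ is relatively compact in $D^H$, so there is a smooth open set $U'$ such that $U^H\subset U'\subset D^H$. We have $(U_\delta)^H\subset U'_\delta$, hence $Z_{U_\delta}\preceq_+Z_{U'_\delta}$ by Proposition \ref{pr:disc}. Lemma \ref{le:dom} gives $\LL_U\preceq_+\LL_{U'}\preceq_+\LL_{D^H}$. Letting $U\uparrow D$, we obtain \eqref{eq:DH}.

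Now let $u=\dist(\cdot,D^c)$ and $\varepsilon>0$. By Lemma \ref{le:BT}, there is a function $v$, obtained from $u$ by finitely many polarizations, such that $\|v-u^*\|_\infty<\varepsilon$. The set $\{v>\varepsilon\}$ is obtained from $\{u>\varepsilon\}$ by the same polarizations, and it is contained in the disc $\{u^*>0\}=D^*$. By \eqref{eq:DH},
\[
\LL_{\{u>\varepsilon\}}\preceq_+\LL_{\{v>\varepsilon\}}\preceq_+\LL_{D^*}.
\]
Since $\{u>\varepsilon\}\uparrow D$ as $\varepsilon\to0$, Lemma \ref{le:dom} (1) concludes the proof.
\end{proof}

\section{Integration along curves}\label{sec:7}

We now work in the framework of Theorems \ref{th:4} and \ref{th:5}.

\begin{proof}[Proof of Theorem \ref{th:4}]
The case $q=1$ is trivial. By monotone convergence and Kahane's inequality, we can assume that $f$ has compact support and that $g=0$. The law of $\M$ is then invariant under translations.

Suppose first that $f$ vanishes outside $[0,1]^2$. The inverse stereographic projection maps this square into $\Sph^2$, with a Jacobian bounded above and below. On the square, the kernel of the model (S) pulled back by this map differs from $\log_+\frac1{|x-y|}$ by a bounded function. Kahane's inequality and Theorem \ref{th:2} give $\|\M(f)\|_q\le C\|f\|_p$.

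In general, we tile the plane with unit squares, which we split into four classes according to the parity of their coordinates. It is enough to treat a function $f=\sum_jf_j$, where the $f_j$ live on distinct squares of one class. These squares are at distance at least $1$ from each other, so the variables $\M(f_j)$ are independent. By Rosenthal's inequality for non-negative variables \cite{Rosenthal},
\[
\E[\M(f)^q]\le C\sum_j\E[\M(f_j)^q]+C\,\E[\M(f)]^q\le C'\sum_j\|f_j\|_p^q+C\|f\|_1^q.
\]
Finally, $\frac qp-1=(q-1)(1-\frac{q\gamma^2}4)\ge0$, so that $\sum_j\|f_j\|_p^q\le\|f\|_p^q$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:5}]
Assume for a moment that $g=0$, and let $r\le R\le\frac12$. On $B(0,R)$, the dilation by $r/R$ adds the constant $\log(R/r)$ to the kernel. Hence
\begin{equation}\label{eq:scale}
\|\M(B(0,r))\|_q=(r/R)^{2-\frac{\gamma^2}{2}(q-1)}\|\M(B(0,R))\|_q=(r/R)^{2/p}\|\M(B(0,R))\|_q.
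\end{equation}
For a general $g$, Kahane's inequality shows that $\|\M(B(0,r))\|_q$ is of order $r^{2/p}$.

1. By \cite[Lemma 6.1]{Sau}, which is taken from \cite{LAWA}, for each $m\in[1,2\alpha)$ there is $C$ such that
\[
\|\theta_{Y_{|[s,t]}}\|_{L^m(\R^2)}\le C(t-s)^{2\alpha/m}\|Y\|_{\mathcal C^\alpha}^{2/m}.
\]
If $p<2\alpha$, we use this with $m=p$ and $m=1$, and we apply Theorem \ref{th:4} to $|\theta_{Y_{|[s,t]}}|$.

If $p>2\alpha$, let $Y$ run $n$ times at constant speed along the circle of radius $cn^{-\alpha}$. For $c$ small, all these curves lie in the unit ball of $\mathcal C^\alpha$, and $\|\mathbb A^Y\|_q$ is of order $n^{1-2\alpha/p}$.

2. The condition $q\le1+2/\gamma^2$ is equivalent to $p\le2$. Set $R=L/2\pi$. A closed curve of length $L$ lies in a ball of radius $L/4$, so we can assume that $\theta_Y$ vanishes outside $B_0$.

Consider the sets $\{\theta_Y\ge k\}$ and $\{\theta_Y\le-k\}$, for $k\ge1$. We enumerate them as $A_1,A_2,\dots$, and we let $r_j$ be the radius of a disc with the same area as $A_j$. The function $\theta_Y$ has total variation at most $L$, as one sees by approximating $Y$ with inscribed polygons. By the coarea formula, the perimeters of the $A_j$ add up to at most $L$. The Euclidean isoperimetric inequality then gives $\sum_jr_j\le R$. Since $|\theta_Y|=\sum_j\one_{A_j}$, Theorem \ref{th:1} and \eqref{eq:scale} yield
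\[
\|\mathbb A^Y\|_q\le\sum_j\|\M(A_j)\|_q\le\|\M(B(0,R))\|_q\sum_j(r_j/R)^{2/p}.
\]
For $p\le2$, the last sum is at most $1$, so the circle is optimal. For $p>2$, the circle of radius $R/n$ run $n$ times has length $L$, and $\|\mathbb A^Y\|_q=n^{1-2/p}\|\M(B(0,R))\|_q$ tends to infinity.
\end{proof}

\begin{remark}
The sharp statements rely on the fact that the odd part of the field is ferromagnetic. For logarithmic kernels, this is specific to dimensions $1$ and $2$. We do not know whether Theorems \ref{th:1} and \ref{th:2} hold on $\Sph^d$ for $d\ge3$. We have not treated the critical chaos, nor the equality case in Theorem \ref{th:3}.
\end{remark}

\end{document}
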